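\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\md}{\operatorname{md}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}

\title{Timelike completeness and inextendibility\\ without regularity of the extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a timelike geodesically complete spacetime has no extension as a Lorentzian length space. Earlier results excluded only regular extensions. No causality condition is needed, and there are versions for continuous metrics and for Lorentzian length spaces with a timelike curvature bound on either side. For general Lorentzian length spaces the statement is false: we construct one that is complete, regular, globally hyperbolic and extendible. We also show that completeness forces the time separation to diverge along inextendible causal curves of positive length, which excludes extensions that need not contain any maximal curves.
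\vskip 1em
\noindent\emph{Keywords:} Lorentzian length spaces, inextendibility, timelike completeness, steep functions, synthetic curvature bounds
\medskip

\noindent\emph{MSC2020:} 53C23, 53C50, 53B30, 83C75
\end{abstract}

\section{Introduction}

A timelike geodesically complete spacetime has no smooth extension \cite[Prop.~6.16]{BEE}. Since Sbierski's work on the Schwarzschild solution \cite{Sbi}, this fact has been carried over to rougher extensions in two ways. Among manifolds, Galloway, Ling and Sbierski \cite{GLS} excluded continuous extensions of complete globally hyperbolic spacetimes, Graf and Ling \cite{GL} excluded Lipschitz extensions without assuming global hyperbolicity, and Minguzzi and Suhr \cite{MS} excluded continuous ones without assuming it. In the synthetic setting of \cite{KS}, Grant, Kunzinger and S\"amann \cite[Thm.~5.3]{GKS} proved that a strongly causal Lorentzian length space satisfying their completeness condition (TC) has no \emph{regular} extension. Beran, Harvey and S\"amann \cite{BHS} recently enlarged the excluded class to regular, weakly normal Lorentzian pre-length spaces.

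All these proofs follow a maximal curve of the extension until it leaves the original space. The difficulty is that this initial part may be null, with all of the length gained outside. On manifolds this is dealt with by estimates in a chart of the extension. In the synthetic results it is excluded by hypothesis, for regularity says that maximal curves are either timelike or null. This is an assumption on the unknown space, and it has kept the synthetic theorems from containing the analytic ones. The natural question is whether completeness implies inextendibility as a Lorentzian length space, with no further condition on the extension.

We show that the answer is yes for all spacetimes, including those with merely continuous metric (Corollary~\ref{cor-st}), and for strongly causal regular spaces with a one-sided timelike curvature bound (Corollary~\ref{cor-curv}). In general the answer is no, even for globally hyperbolic regular spaces (Theorem~\ref{thm-ex}).

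The idea of the positive results is to fix the endpoint of the maximal curve outside the original space and to vary its initial point. The time separation from the endpoint defines a monotone function on an open subset of the original space. If all the maximal curves started out null, this function would be constant along a null curve from every point. The local geometry of the \emph{original} space forbids this. Once the argument is intrinsic, one can even dispense with maximal curves in the extension (Theorem~\ref{thm-div}). For instance, a complete smooth spacetime cannot be extended with a metric that is merely bounded and has uniformly non-degenerate cones.

Sections~\ref{sec-lls} and~\ref{sec-ext} fix the setting. Section~\ref{sec-steep} introduces the local property on which everything rests and verifies it for spacetimes and under curvature bounds. The main theorem is proved in Section~\ref{sec-main}, and Section~\ref{sec-div} treats extensions without maximal curves. The counterexamples occupy Section~\ref{sec-ex}, and Section~\ref{sec-rel} compares our results with the literature.

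\section{Lorentzian length spaces and spacetimes}\label{sec-lls}

We recall what we need from \cite{KS}. A \emph{Lorentzian pre-length space} is a metric space $(X,d)$ with a preorder $\le$, a transitive relation $\ll$ contained in $\le$, and a lower semicontinuous $\tau\colon X\times X\to[0,\infty]$ that is positive exactly on $\ll$ and satisfies $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ for $x\le y\le z$. \emph{Causal} (\emph{timelike}) curves are non-constant locally Lipschitz curves that are increasing for $\le$ (for $\ll$). A causal curve is \emph{null} if no two of its points are related by $\ll$. Its length $L$ is the infimum of $\sum\tau(\gamma(s_i),\gamma(s_{i+1}))$ over all partitions, and it is \emph{maximal} if $L$ equals the time separation of its endpoints.

In a \emph{Lorentzian length space}, points $x<y$ ($x\ll y$) are joined by a causal (timelike) curve, $\tau$ is the supremum of the lengths of connecting curves, $\le$ is locally closed, and each point has an open \emph{localising} neighbourhood $\Omega$ with the following properties. The causal curves in $\Omega$ have uniformly bounded $d$-length, and $I^\pm(y)\cap\Omega\neq\emptyset$ for $y\in\Omega$. There is a finite continuous $\omega$ which makes $\Omega$, with the restricted relations, a Lorentzian pre-length space. Any $x<y$ in $\Omega$ are joined by a longest causal curve in $\Omega$, and its length is $\omega(x,y)$.

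The space is \emph{strongly causal} if the chronological diamonds are a subbasis of the topology. The causally convex open sets then form a basis. It is \emph{globally hyperbolic} if causal diamonds are compact and the $d$-length of causal curves is bounded in each compact set. As in \cite{BHS}, we call it \emph{regular} if each maximal curve is timelike or null. This follows from \emph{regular localisability}, the condition used in \cite{GKS}: for $x\ll y$ in $\Omega$, the longest curve is timelike and is strictly longer than every competitor in $\Omega$ that contains a null segment \cite[Thm.~3.18]{KS}.

Let $M_K$ be the two-dimensional Lorentzian model space of curvature $K$, with time separation $\bar\tau$. A neighbourhood $U$ has \emph{timelike curvature bounded below} (\emph{above}) by $K$ if the following holds. The function $\tau$ is finite and continuous on $U\times U$, and timelike related points of $U$ are joined by maximal curves in $U$. Moreover, for points $p,q$ on a triangle $x\ll y\ll z$ in $U$ with maximal sides and $\tau(x,z)<\pi/\sqrt{|K|}$, the corresponding points on the triangle in $M_K$ with the same side lengths satisfy $\tau(p,q)\le\bar\tau(\bar p,\bar q)$ (respectively $\ge$).

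To treat all cases together, we use the word \emph{space} for any of the following, and for their open subsets:
\begin{itemize}
\item a Lorentzian pre-length space, in the above sense or in the variant of \cite{BHS} (where causal curves need only be continuous, and lower semicontinuity is weakened to openness of the sets $I^\pm(x)$);
\item a spacetime with continuous metric $g$, with its locally Lipschitz causal curves and their $g$-length.
\end{itemize}
In each case the topology is metrisable, causal curves can be restricted and concatenated, and $L\ge0$ is additive. Causal curves are future-directed, are taken up to reparametrisation, and are parametrised so as to be nowhere locally constant. A strongly causal spacetime with locally Lipschitz (or continuous and causally plain) metric induces a Lorentzian length space with the same causal curves and lengths \cite[Sec.~5.1]{KS}, \cite[Cor.~1.17]{CG}, so it may be viewed in either way.

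For an open set $U$, let $\tau_U(x,y)$ be the supremum of the lengths of causal or constant curves in $U$ from $x$ to $y$, with $\sup\emptyset=-\infty$. A causal curve in $U$ is \emph{maximal in $U$} if its length is finite and attains this supremum. Its subsegments are then maximal in $U$ as well.

\section{Extensions and geodesics}\label{sec-ext}

The following notion includes the extensions of \cite[Def.~3.1]{GKS} and \cite{BHS}, as well as isometric extensions of spacetimes.

\begin{defi}
A space $\tilde X$ is an \emph{extension} of a space $X$ if $X$ is identified with an open subset of $\tilde X$ with $\partial X\neq\emptyset$, in such a way that the causal curves of $X$ are the causal curves of $\tilde X$ contained in $X$, and have the same lengths.
\end{defi}

Our main theorem asks for maximal curves near a single boundary point, and for nothing about their causal character.

\begin{defi}\label{def-tame}
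A point $p\in\tilde X$ is \emph{tame} if, up to time reversal, there are an open set $\Omega\ni p$ and $p'\in\Omega$ such that curves maximal in $\Omega$ run from $p'$ to every point near $p$, and from every point near $p'$ to $p$.
\end{defi}

Recall from \cite{BHS} that a pre-length space is \emph{weakly normal} if each point $p$ has an (open) neighbourhood $U$ that meets $I^\pm(p)$, on which $\tau$ is finite, and in which any $x<y$ are joined by a maximal curve of the whole space.

\begin{lem}\label{lem-tame}
Every point of a Lorentzian length space, of a weakly normal Lorentzian pre-length space, or of a spacetime with continuous metric is tame.
\end{lem}
\begin{pr}
In the first case take a localising neighbourhood $\Omega$ and $p'\in I^-(p)\cap\Omega$. In the second take $\Omega=\tilde X$ and $p'\in I^-(p)\cap U$. In both cases the claim follows because $I^+(p')$ and $I^-(p)$ are open. In the third case $p$ has a globally hyperbolic neighbourhood $\Omega$ (see \cite[Sec.~3]{GLS}), in which causally related points are joined by maximal curves \cite[Prop.~6.4]{Sae}. Take for $p'$ the initial point of a smooth timelike curve in $\Omega$ ending at $p$.
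\end{pr}

\begin{defi}
A causal curve is a \emph{geodesic} if each parameter value has a neighbourhood on which the curve is maximal in some open set. A space $X$ is \emph{complete} if every geodesic of finite positive length has future and past endpoints in $X$.
\end{defi}

For smooth spacetimes the geodesics are the causal pregeodesics, so completeness is timelike geodesic completeness. For continuous metrics, counting all geodesics of positive length follows \cite[Def.~1.3]{MS}. Property (TC) of \cite{GKS} requires inextendible timelike geodesics to have infinite length. Here inextendibility means the absence of an endpoint, cf.\ \cite[Prop.~4.6]{GKS}.

\begin{lem}\label{lem-tc}
A strongly causal regular Lorentzian length space is complete if and only if it has property (TC).
\end{lem}
\begin{pr}
By strong causality, short segments of a geodesic are maximal in $X$, so our geodesics are those of \cite{GKS}. Each such segment is timelike or null, and overlapping segments have the same character. Hence a geodesic has positive length if and only if it is timelike.
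\end{pr}

\section{Steep functions}\label{sec-steep}

Steep functions are a standard tool in causality theory, see e.g.\ \cite{Min}. We need to know when their level sets can be filled with causal curves.

\begin{defi}
Let $V$ be a non-empty open subset of a space $X$. A function $f\colon V\to\R$ is \emph{steep} if $f(\sigma(b))-f(\sigma(a))\ge L(\sigma)$ for all causal curves $\sigma\colon[a,b]\to V$. It is \emph{future} (\emph{past}) \emph{ruled} if each $x\in V$ is the initial (final) point of a causal curve on which $f$ is constant. We say that $X$ has \emph{property (S)} if no steep function on any such $V$ is future or past ruled.
\end{defi}

No continuity of $f$ is assumed. Restrictions of ruled functions to open subsets are ruled, so (S) is a local property.

For spacetimes we use the following theorem \cite{CC}: a real function on an open box in $\R^n$ that is non-decreasing in each variable is Fr\'echet differentiable almost everywhere. For its use in causality theory compare \cite{CGM}.

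\begin{prop}\label{prop-st}
Every spacetime with continuous metric has property (S).
\end{prop}
\begin{pr}
Let $f$ be steep on $V$. We may take $V$ to be a coordinate box in which all coordinate vector fields are future timelike. Then $f$ is non-decreasing in each variable, so it has a differential $\xi$ at some $x\in V$. Steepness along short straight segments gives $\xi(v)\ge\sqrt{-g_x(v,v)}$ for future timelike $v$, and by continuity for future causal $v$. If $\xi(v)=0$ for a future null $v\ne0$, then for future timelike $e$ and all $\eps>0$
\[
\eps\,\xi(e)=\xi(v+\eps e)\ge\sqrt{2\eps|g_x(v,e)|},
\]
which is impossible. So $\xi$ is positive on all future causal vectors at $x$.

By continuity of $g$ there is $c>0$ such that the closed convex cone $C=\{v:\xi(v)\ge c|v|\}$ contains the future cones at all points near $x$. Here $|\cdot|$ is the Euclidean norm. A causal curve $\sigma$ with $\sigma(0)=x$ therefore satisfies $\sigma(s)-x\in C$ for small $s>0$, whence
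\[
f(\sigma(s))-f(x)\ge(c-o(1))\,|\sigma(s)-x|\qquad(s\searrow0).
\]
Thus $f$ is not constant on $\sigma$. The past case is dual.
\end{pr}

The square root in this proof can also be extracted from triangle comparison. We use the modified distance functions familiar from \cite{AB,BKR}.

\begin{prop}\label{prop-curv}
Let $X$ be a strongly causal regular Lorentzian length space in which each point has a neighbourhood with timelike curvature bounded below or bounded above. Then $X$ has property (S).
\end{prop}
\begin{pr}
Suppose that $f$ is steep and, without loss of generality, future ruled on $V$. Shrink $V$ to a causally convex open subset of a comparison neighbourhood for $K$, on which $\tau<\pi/\sqrt{|K|}$. Then
\begin{equation}\label{eq-steep}
f(y)-f(x)\ge\tau(x,y)\qquad(x\le y\text{ in }V).
\end{equation}
Take a maximal curve $c$ of positive length in $V$. It is timelike, and we label its points by $\tau$-arclength. The monotone function $f\circ c$ is differentiable at some interior parameter. We arrange that this parameter is $0$, that the domain is $[-a,b]$, and set $x=c(0)$. Choose $y\ne x$ on a causal curve from $x$ on which $f$ is constant, so close to $x$ that $y\ll c(b)$. By \eqref{eq-steep}, $\tau(x,y)=0$. No maximal curve of positive length contains the null segment from $x$ to $y$, so
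\begin{equation}\label{eq-strict}
\tau(c(-a),y)>a,\qquad\tau(y,c(b))<b.
\end{equation}
We claim that $\tau(c(-h),y)\ge\mathrm{const}\cdot\sqrt h$ for small $h>0$, with a positive constant. Since
\[
f(c(0))-f(c(-h))=f(y)-f(c(-h))\ge\tau(c(-h),y),
\]
this contradicts differentiability at $0$.

Let $\sn''=K\sn$, $\sn(0)=0$, $\sn'(0)=1$, and $\md(s)=\int_0^s\sn$. Then $\md''=K\md+1$. When $c(s)$ and $z$ are timelike related, put $D_z(s)=\md(\ell)-\md(s)$, where $\ell$ is their time separation in the appropriate order. Define $\bar D$ in the same way for a unit speed timelike geodesic $\bar c$ and a point $\bar z$ of $M_K$. In the flat ambient space of $M_K$ we have $\bar c''=K\bar c$, and $\md(\ell)$ equals $\langle\bar c,\bar z\rangle-1/K$ if $K\neq0$ and $-\frac12\langle\bar c-\bar z,\bar c-\bar z\rangle$ if $K=0$. So $\bar D$ is the restriction of a solution of $\bar D''=K\bar D$, and for $s_1<s_2<s_3$ in its domain
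\begin{equation}\label{eq-three}
\sn(s_3-s_1)\bar D(s_2)=\sn(s_3-s_2)\bar D(s_1)+\sn(s_2-s_1)\bar D(s_3).
\end{equation}
Let $y\ll z\ll c(b)$ and $0<h<a$. We shall let $z\to y$ along a timelike curve.

For an upper bound, compare the triangle $c(-a)\ll x\ll z$. Then $D_z(-h)\ge\bar D(-h)$ and $\bar D(0)>0$, so \eqref{eq-three} gives $\sn(a)D_z(-h)\ge\sn(h)D_z(-a)$.

For a lower bound, compare the triangle $c(-h)\ll z\ll c(b)$, whose longest side contains $x$. Then $\bar\tau(\bar x,\bar z)\ge\tau(x,z)>0$, so $\bar D(0)>0$, and \eqref{eq-three} gives $\sn(b)D_z(-h)\ge-\sn(h)D_z(b)$.

By \eqref{eq-strict}, $D_y(-a)>0$ and $D_y(b)<0$. In either case the limit $z\to y$ yields $\md(\tau(c(-h),y))\ge\mathrm{const}\cdot\sn(h)$. As $\md(s)\sim s^2/2$ for $s\to0$, the claim follows.
\end{pr}

\section{Timelike completeness and inextendibility}\label{sec-main}

We can now prove the main result.

\begin{thm}\label{thm-main}
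Let $X$ be a space with property (S), and let $\tilde X$ be an extension of $X$ such that some point of $\partial X$ is tame. Then $X$ contains a geodesic of finite positive length with an endpoint on $\partial X$. In particular, $X$ is not complete.
\end{thm}
\begin{pr}
Let $p\in\partial X$, $p'$ and $\Omega$ be as in Definition~\ref{def-tame}. If $p'\in X$, let $q=p$ and let $V\subseteq X$ be a small open neighbourhood of $p'$. If $p'\notin X$, let $q=p'$, let $V$ be the intersection of $X$ with a small open neighbourhood of $p$, and reverse the time orientation. In both cases $q\in\Omega\setminus X$, the set $V\subseteq X\cap\Omega$ is open and non-empty, and each $x\in V$ is joined to $q$ by a curve maximal in $\Omega$.

The function $f=-\tau_\Omega(\cdot,q)$ is finite on $V$, and concatenation of curves shows that it is steep. By (S) there is $x\in V$ such that $f$ is not constant on any causal curve in $V$ starting at $x$. Let $\sigma\colon[0,1]\to\Omega$ be maximal in $\Omega$ from $x$ to $q$. Its subsegments are maximal, so for small $s>0$
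\[
L(\sigma|_{[0,s]})=f(\sigma(s))-f(x).
\]
By the choice of $x$ this is positive. Let $s_0>0$ be the first parameter with $\sigma(s_0)\notin X$. The compact segments of $\sigma|_{[0,s_0)}$ are maximal in $X\cap\Omega$, so this curve is a geodesic of $X$. Its length is positive and at most $L(\sigma)<\infty$. It converges to $\sigma(s_0)\in\partial X$, and therefore has no future endpoint in $X$.
\end{pr}

Together with Lemmas~\ref{lem-tame} and~\ref{lem-tc} and Propositions~\ref{prop-st} and~\ref{prop-curv}, this gives the following two statements.

\begin{cor}\label{cor-st}
A complete spacetime with continuous metric, and in particular a smooth timelike geodesically complete spacetime, is inextendible as a Lorentzian length space, as a weakly normal Lorentzian pre-length space, and as a spacetime with continuous metric.
\end{cor}

\begin{cor}\label{cor-curv}
Let $X$ be a strongly causal regular Lorentzian length space with property (TC), in which each point has a neighbourhood with timelike curvature bounded below or above. Then $X$ is inextendible in each of these three classes.
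\end{cor}

The curvature bound and its direction may vary from point to point, so the curvature may blow up towards the boundary. Nothing is assumed about the curvature of the extension.

\section{Extensions without maximal curves}\label{sec-div}

If $X$ is locally compact, the incomplete geodesic can be constructed inside $X$. We say that a space has \emph{property (L)} if each point has an open neighbourhood which, with its causal curves and their lengths, is a locally compact, strongly causal Lorentzian length space. Every spacetime with locally Lipschitz metric has property (L), whatever its global causal behaviour.

Under (L), each point has arbitrarily small open neighbourhoods $W$, which we call \emph{good}, such that:
\begin{enumerate}[label=(\alph*)]
\item $\{\tau_W\ge0\}$ is closed in $W\times W$, and distinct points so related are joined by a curve maximal in $W$;
\item $\max(\tau_W,0)$ is finite and continuous, and each $x\in W$ is a limit of points $x'$ with $\tau_W(x',x)>0$ and of points $x''$ with $\tau_W(x,x'')>0$;
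\item every causal curve contained in a compact subset of $W$ has endpoints.
\end{enumerate}
Indeed, in the local length space take $W$ causally convex and contained in a localising neighbourhood on which $\le$ is closed. Then $\max(\tau_W,0)=\omega$ on $W\times W$, and (c) follows from the bound on $d$-lengths.

The next proof adapts the calibrated curves of weak KAM theory \cite{Fat}. Compare also the construction of rays in \cite{AGH}.

\begin{thm}\label{thm-div}
Let $X$ have properties (L) and (S). Let $\gamma\colon[0,b)\to X$ be a causal curve of positive length without future endpoint, and let $D$ be the union of all causal curves from $\gamma(0)$ to points of $\gamma$. If
\[
A:=\sup_t\tau_X(\gamma(0),\gamma(t))<\infty,
\]
then $\overline D$ contains a causal curve of finite positive length without future endpoint whose compact segments are maximal in $X$. In particular, if $X$ is complete, then $\tau_X(\gamma(0),\gamma(t))\to\infty$ as $t\nearrow b$.
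\end{thm}
\begin{pr}
Some segment of $\gamma$ in a good set has positive length, so by (b) the interior $V$ of $D$ is non-empty. Let $G\supseteq V$ be the interior of $\{x:\tau_X(\gamma(0),x)\ge0\}$. On $G$ define
\[
f(x)=\sup_t\tau_X(x,\gamma(t)),\qquad u(x)=\max\Big(f(x),\,\limsup_{y\to x}f(y)\Big).
\]
Both functions take values in $\{-\infty\}\cup[0,A]$. We have $u\ge0$ on $V$, and $\{u\ge0\}\subseteq\overline D$.

\emph{Step 1: If $\sigma$ is a causal curve from $x\in G$ to $y$, then $y\in G$ and}
\begin{equation}\label{eq-dom}
u(x)\ge L(\sigma)+u(y).
\end{equation}
After subdividing, we may assume that $\sigma$ lies in a good set $W$. Take $x'\in G\cap W$ with $\tau_W(x',x)>0$. Then $\tau_W(x',y)>L(\sigma)$, so by (b) $\tau_W(x',y')>L(\sigma)$ for all $y'$ near $y$. Hence $y\in G$, and $f(x')\ge L(\sigma)+f(y')$ for these $y'$. It follows that $f(x')\ge L(\sigma)+u(y)$. Now let $x'\to x$.

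We call $\sigma$ \emph{calibrated} if $u(y)\ge0$ and equality holds in \eqref{eq-dom}. By Step~1, subsegments and concatenations of calibrated curves are calibrated, and calibrated curves are maximal in $X$.

Fix a metric $d$ inducing the topology. For $x\in G$, let $2\varrho(x)$ be the supremum of those $\eps\le1$ for which the closed $\eps$-ball about $x$ is compact and lies in a good subset of $G$. The function $\varrho$ is positive and continuous on $G$.

\emph{Step 2: If $u(x)\ge0$, there is a calibrated curve from $x$ to a point $y$ with $d(x,y)=\varrho(x)$.} Let $B$ be the closed $\varrho(x)$-ball about $x$, and let $W$ be good with $B\subseteq W\subseteq G$. Choose $x_n\to x$ with $f(x_n)\to u(x)$, and curves $\sigma_n$ from $x_n$ to $\gamma$ with $L(\sigma_n)\ge f(x_n)-1/n$. By (c), no final segment of $\gamma$ lies in $B$. Prolonging $\sigma_n$ along $\gamma$, we may thus assume that it leaves $B$. Let $y_n$ be its first point with $d(x,y_n)=\varrho(x)$. Then $\tau_W(x_n,y_n)\ge0$, $f(y_n)\ge0$, and
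\[
f(x_n)-1/n\le\tau_W(x_n,y_n)+f(y_n).
\]
A subsequence of $(y_n)$ converges to some $y$. By (a) and (b), $\tau_W(x,y)\ge0$, $u(y)\ge0$ and $u(x)\le\tau_W(x,y)+u(y)$. In view of \eqref{eq-dom}, a curve from $x$ to $y$ that is maximal in $W$ is calibrated.

\emph{Step 3.} By Step~1, $-u$ is steep on $V$. By (S) there is $x_0\in V$ such that $u$ is not constant on any causal curve starting at $x_0$. Iterating Step~2 gives a causal curve $\lambda$ through points $x_0,x_1,\dots$ with $d(x_j,x_{j+1})=\varrho(x_j)$, whose compact segments are calibrated. It lies in $\overline D$, and $0<L(\lambda)\le u(x_0)\le A$.

Suppose that $\lambda$ had a future endpoint $z$. By (a), for large $j$ there is a causal or constant curve from $x_j$ to $z$, so $z\in G$ by Step~1. But then $d(x_j,x_{j+1})=\varrho(x_j)\to\varrho(z)>0$, contradicting $x_j\to z$.
\end{pr}

The following corollaries show that a complete space cannot even be extended if little more than finiteness of the time separation is asked of the extension.

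\begin{cor}\label{cor-pre}
Let $X$ be complete, with properties (L) and (S). Then $X$ has no extension as a Lorentzian pre-length space with finite time separation in which timelike related points are joined by timelike curves and $I^+(p)\cup I^-(p)\ne\emptyset$ for all $p$. This applies to every complete spacetime with locally Lipschitz metric.
\end{cor}
\begin{pr}
Suppose that $\tilde X$ is such an extension. Let $p\in\partial X$ and, without loss of generality, $p'\ll p$. Either $p'\in X$, or $p'\notin X$ and the open set $I^+(p')$ meets $X$. So, up to time reversal, a causal curve runs from some $x\in X$ to some $q\notin X$. By (b) we may prepend a curve of positive length in $X$ from a point $x'$ to $x$. Let $\gamma$ be the part of the resulting curve before it first leaves $X$. Then $\tau_X(x',\gamma(t))\le\tilde\tau(x',q)<\infty$ for all $t$, contradicting Theorem~\ref{thm-div}.
\end{pr}

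\begin{cor}\label{cor-bounded}
Let $(M,g)$ be a complete spacetime with locally Lipschitz metric, let $M$ be an open subset of a manifold $\tilde M$, and let $p\in\partial M$. Then there is no chart $(x^0,\vec x)$ of $\tilde M$ around $p$ with the following property. For some $C>1$, at all points of $M$ in the chart, $|g_{\alpha\beta}|\le C$ and, for $v\ne0$,
\[
C|\vec v|\le|v^0|\ \Longrightarrow\ v\text{ is causal}\ \Longrightarrow\ |\vec v|\le C|v^0|.
\]
\end{cor}
\begin{pr}
Suppose there is such a chart, centred at $p$. For small $\eps$ let $\Omega=\{|x^0|+|\vec x|/C<\eps\}$ and $p'=(-\eps/2,0)$. If $p'\in M$, consider the straight segment from $p'$ to $p$. Otherwise, consider the segment to $p'$ from a point of $M$ near $p$. Let $\gamma$ be its part before it first leaves $M$, at a point $z$, and let $U$ be the component of $M\cap\Omega$ containing $\gamma$. After a choice of time orientation, $\gamma$ is causal, and we prepend a curve of positive length in $U$.

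On the connected set $U$, the component $v^0$ has the same sign for all future causal vectors. Hence the causal curves in $U$ from $\gamma(0)$ to $\gamma$ have bounded length. They also lie in the compact diamond $Q\subseteq\Omega$ between $\gamma(0)$ and $z$ for the cones $|\vec v|\le C|v^0|$. Theorem~\ref{thm-div}, applied to the spacetime $U$, gives a geodesic in $Q\cap U$ of finite positive length without future endpoint in $U$. As $Q\cap U$ is closed in $M$, this contradicts completeness.
\end{pr}

\section{Complete spaces that can be extended}\label{sec-ex}

We now show that property (S) cannot be omitted from Theorem~\ref{thm-main}. Consequently, regularity of the extension cannot simply be deleted from the theorems of \cite{GKS} and \cite{BHS}.

\begin{thm}\label{thm-ex}
There are strongly causal, regularly localisable Lorentzian length spaces $X_1$ and $X_2$ with property (TC) that are extendible in the sense of \cite[Def.~3.1]{GKS}. The extensions are strongly causal Lorentzian length spaces with finite continuous time separation, in which any $x<y$ are joined by a maximal curve. Moreover,
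\begin{enumerate}[label=(\roman*)]
\item the extension of $X_1$ induces the original $\le$ and $\tau$ on $X_1$, as required in \cite{BHS};
\item $X_2$ is globally hyperbolic.
\end{enumerate}
\end{thm}

Both spaces are Lorentz--Finsler manifolds in which geodesics of positive length are repelled by the boundary, while null geodesics reach it. For $r>0$ put
\[
\nu(r)=1+\min(r,1),\qquad m_1(r)=1,\qquad m_2(r)=\max(1,1/r),
\]
and let $\rho_i$ be a primitive of $m_i$. For $a\ge|w|$ define
\[
\phi_r(a,w)=\frac a\nu\big(1-|w/a|^{\nu}\big),\qquad\phi_r(0,0)=0,
\]
where $\nu=\nu(r)$. This function is continuous, and it is concave and positively homogeneous in $(a,w)$. It satisfies
\begin{equation}\label{eq-phi}
\tfrac12(a-|w|)\le\phi_r\le a-|w|,\qquad\partial_a\phi_r=1-(\nu-1)\frac{\phi_r}{a}\in[1/\nu,1]\quad(a>0).
\end{equation}
For $k\in\{1,2\}$ let $X_k=\{(t_1,\dots,t_k,r):r>0\}$. On the cones $\{\dot t_i\ge m_i|\dot r|,\ 1\le i\le k\}$ put
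\[
A_i=\phi_r(\dot t_i,m_i\dot r),\qquad F=\Big(\sum_{i=1}^k\frac1{A_i}\Big)^{-1},
\]
with $F=0$ if some $A_i$ vanishes. Then $F$ is continuous, concave and positively homogeneous on the cones, and $1$-Lipschitz in each $\dot t_i$. It is positive exactly in their interior, and
\begin{equation}\label{eq-F}
F\le A_i\le\dot t_i-m_i|\dot r|.
\end{equation}
Write $x\le y$ if $t_i(y)-t_i(x)\ge|\rho_i(r(y))-\rho_i(r(x))|$ for all $i$, and $x\ll y$ if all these inequalities are strict. The causal curves are then the locally Lipschitz curves with velocity in the cones almost everywhere. Let $\tau(x,y)$ be the supremum of $L_F=\int F$ over the causal curves from $x$ to $y$, and $0$ if there are none. Finally, let $d$ be the Euclidean distance in the coordinates $(t_1,r)$ if $k=1$, and in $(t_1,r,r\arctan t_2)$ if $k=2$.

\begin{lem}\label{lem-lls}
$X_k$ is a strongly causal Lorentzian length space with $L=L_F$, and $X_2$ is globally hyperbolic.
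\end{lem}
\begin{pr}
If $x<y$, let $r$ vary affinely and add a suitable constant to each $m_i|\dot r|$ to define $\dot t_i$. This gives a causal curve from $x$ to $y$, which is timelike with $F>0$ if $x\ll y$. By \eqref{eq-F}, $\tau$ is therefore positive exactly on $\ll$. The reverse triangle inequality is clear, and $\le$ is closed. Each point has a neighbourhood basis of relatively compact chronological diamonds. For $k=2$ all causal diamonds are compact, because $\rho_2$ maps $(0,\infty)$ onto $\R$.

To see that $\tau$ is lower semicontinuous, let $\sigma$ run from $x$ to $y$ with $L_F(\sigma)>0$, and let $x_n\to x$, $y_n\to y$. The functions $\alpha_i=\dot t_i-m_i|\dot r|$ have positive integrals along $\sigma$. Add an affine function to $r$ to get $r_n$ with the boundary values of $x_n,y_n$. Set $\dot t_{i,n}=m_i(r_n)|\dot r_n|+\mu_{i,n}\alpha_i$, with constants $\mu_{i,n}\to1$ chosen to match the endpoints. For large $n$ these curves are causal, and their lengths tend to $L_F(\sigma)$ by dominated convergence.

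Next, causal curves in a compact set, parametrised on $[0,1]$ proportionally to $\sum t_i$, are equi-Lipschitz. Their uniform limits are causal or constant, and $L_F$ is upper semicontinuous under uniform convergence, since $F$ is continuous and concave \cite[Thm.~2.54]{Min}. We refer to this as the \emph{compactness argument}. It shows that on small diamonds $\tau$ is continuous and attained.

Clearly $L\ge L_F$. Conversely, chains of $L_F$-maximisers inscribed in a causal curve converge to it uniformly as the mesh tends to $0$, so $L\le L_F$. Hence $\tau$ is the supremum of $L$, and small diamonds are localising, with $\omega=\tau$.
\end{pr}

\begin{lem}\label{lem-geo}
Along a geodesic of positive length in $X_k$ we have $F>0$ almost everywhere. The space $X_k$ is regularly localisable and complete.
\end{lem}
\begin{pr}
Where $F>0$, define
\[
E_i=\frac{\partial F}{\partial\dot t_i}=\Big(\frac F{A_i}\Big)^2\Big(1-(\nu-1)\frac{A_i}{\dot t_i}\Big)>0,\qquad N=\sum_i\sqrt{E_i}.
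\]
From $\sum F/A_i=1$, \eqref{eq-phi}, and $1-\sqrt{1-s}\le s$ on $[0,1]$, we get
\begin{equation}\label{eq-N}
\nu^{-1/2}\le N<1,\qquad1-N\le F\sum_i\frac1{\dot t_i}.
\end{equation}

Let $\sigma$ be maximal in an open set, of positive length, and parametrised by $\sum t_i$. Let $T$ be the set of parameters where $F>0$. We vary $\sigma$ by keeping $r$ and adding $\eps a_i(1_{S_+}-1_{S_-})$ to $\dot t_i$. Here $a_i\ge0$, the sets $S_\pm$ are disjoint and of equal positive measure, and $A_i$ has a positive lower bound on $S_-$ whenever $a_i>0$. For small $\eps>0$ this gives a nearby causal curve with the same endpoints. The right derivative of its length at $\eps=0$ is therefore non-positive, and it may be computed under the integral.

Taking $S_\pm\subseteq T$ and $a$ a coordinate vector shows that each $E_i$ is almost everywhere constant on $T$.

Suppose that some $A_j$ is positive on a subset of positive measure of the complement of $T$. Choose $S_-$ in this subset, $S_+\subseteq T$, and $a_i=\delta_{ij}$. Then $F$ remains $0$ on $S_-$ and increases on $S_+$, a contradiction. So almost everywhere off $T$ all $A_i$ vanish, that is, $\dot t_i=m_i|\dot r|>0$.

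If this happens on a set of positive measure, choose $S_+$ in it, $S_-\subseteq T$, and $a_i=E_i^{-1/2}$. By \eqref{eq-phi} the derivative of $F$ is $(\sum1/a_i)^{-1}=1/N$ on $S_+$. On $S_-$ it is $-\sum a_iE_i=-N$. As $N<1$, this is again a contradiction. Thus $T$ has full measure, which also proves regular localisability.

Since the maximal segments of a geodesic overlap, along any geodesic of positive length $F>0$ and the $E_i$ are constant almost everywhere. By \eqref{eq-N}, $\nu(r)\ge N^{-2}>1$. So $r$ has a positive lower bound along the geodesic, and the $m_i$ are bounded. Moreover,
\[
|\dot r|\le\min_i\dot t_i\le\frac{kF}{1-N},\qquad
\dot t_i\le m_i|\dot r|+2A_i\le m_i|\dot r|+\frac{2F}{\sqrt{E_i}}.
\]
If the length is finite, all coordinates therefore have finite variation, and the geodesic has endpoints in $X_k$.
\end{pr}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-ex}:}]
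By Lemmas~\ref{lem-lls}, \ref{lem-geo} and~\ref{lem-tc}, it remains to construct the extensions. In the coordinates defining $d$, add to $X_k$ the line $B$ of points $b_t=(t,0)$, respectively $(t,0,0)$, with $t\in\R$. The resulting metric space $\tilde X$ is connected and contains $X_k$ as a proper open subset. On $\tilde X$ put
\[
t_\pm=t_1\pm r,\qquad\delta(x,y)=t_-(y)-t_+(x).
\]
Let $x\mathrel{\tilde\le}y$ if $x\le y$ in $X_k$ or $\delta(x,y)\ge0$. Let $\tilde\tau=\max(\tau,\delta)$, where $\tau=0$ if one argument lies in $B$, and let $\tilde\ll$ be the set where $\tilde\tau>0$.

\emph{The pre-length structure.} By \eqref{eq-F} and $t_-\le t_+$, we have
\[
t_\pm(y)-t_\pm(x)\ge\tilde\tau(x,y)\qquad(x\mathrel{\tilde\le}y).
\]
Also $\delta(x,z)=\delta(x,y)+t_-(z)-t_-(y)=t_+(y)-t_+(x)+\delta(y,z)$. These facts give transitivity and the reverse triangle inequality. The relation $\tilde\le$ is closed, since $t_1(y)-t_1(x)\ge|r(y)-r(x)|$ means $\delta(x,y)\ge0$ when one of the points lies in $B$.

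The function $\tilde\tau$ is lower semicontinuous because $\tau$ is. By \eqref{eq-F}, a causal curve $\sigma$ in $X_k$ from $x$ to $y$ satisfies
\[
L(\sigma)\le\delta(x,y)+2\min_\sigma r.
\]
Consider a sequence of such curves whose endpoints converge in $\tilde X$. After passing to a subsequence, either $\min r\to0$ and this estimate applies, or the curves stay in a compact subset of $X_k$ and the compactness argument applies. It follows that $\tilde\tau$ is upper semicontinuous. It also follows that $\tau(x,y)$ is attained in $X_k$ whenever $x<y$ and $\tau(x,y)>\delta(x,y)$.

Near the diagonal of $X_k$ we have $\delta<0$, so there the old and new relations and time separations agree. Hence curves in $X_k$ have the same causal character and length in both spaces, and $\tilde X$ is an extension in the sense of \cite{GKS}.

\emph{Curves through $B$.} The curve from $x\in X_k$ with $\dot r=-1$ and $\dot t_i=m_i$ ends at $b_{t_+(x)}$. It is $d$-Lipschitz up to this endpoint, because $r\,m_2(r)$ is bounded along it. Dually, there is a causal curve from $b_{t_-(y)}$ to $y$. If $\delta(x,y)\ge0$, joining these curves along $B$ gives a causal curve from $x$ to $y$ of length at least $\delta(x,y)$. (For an endpoint in $B$ the corresponding piece is omitted.) Thus any two distinct causally related points of $\tilde X$ are joined by a maximal curve. If $\delta(x,y)>0$, the same construction with $\dot t_i=(1+\eps)m_i$ gives a timelike curve.

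\emph{Localisability.} The open sets $\Omega_R=\{t_+<R,\ t_->-R\}$ are causally convex and cover $\tilde X$. Each of their points has timelike related points on both sides within $\Omega_R$. To see that they are localising, with $\omega=\tilde\tau$, it remains to bound the $d$-length of causal curves in $\Omega_R$. Both $t_1$ and $r$ have variation at most $2R$ along such a curve. If $k=2$, then $t_2$ is monotone on each maximal parameter interval spent in $X_2$. On this interval the variation of $r\arctan t_2$ is at most $\frac\pi2\operatorname{Var}r+\pi\sup r$. Here $\sup r\le\operatorname{Var}r$, unless the curve misses $B$ altogether, in which case $\sup r\le R$. Summing over the intervals gives the bound. So $\tilde X$ is a Lorentzian length space.

It is strongly causal. Small chronological diamonds around points of $X_k$ are unchanged, by the monotonicity of $t_\pm$. The diamonds between $b_{t-\eps}$ and $b_{t+\eps}$ are the sets $\{|t_1-t|+r<\eps\}$, which form a neighbourhood basis at $b_t$.

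Finally, let $k=1$ and let $x,y\in X_1$ with $\delta(x,y)\ge0$. Then $x\le y$. The curve that runs along a null line to $r=\eps$, stays there, and returns along a null line has length $(\delta(x,y)+2\eps)/(1+\eps)$. Hence $\tau(x,y)\ge\delta(x,y)$, which proves (i).
\end{proof}

In both spaces $t_+$ is steep and future ruled, so (S) fails, as it must.

\begin{rem}
Properties (i) and (ii) cannot be combined. Suppose that a complete, globally hyperbolic Lorentzian length space $X$ has an extension as a Lorentzian length space which induces the original $\le$ on $X$. By \cite[Lemma~3.8]{GKS}, up to time reversal, there is a timelike curve $\gamma\colon[0,1]\to\tilde X$ with $\gamma([0,1))\subseteq X$ and $p=\gamma(1)\notin X$. We may assume that it lies in a localising neighbourhood $\Omega$. Let $\sigma$ be maximal in $\Omega$ from $\gamma(0)$ to $p$, and let $z$ be its first point outside $X$. By completeness, the part of $\sigma$ before $z$ has length zero. So $z\ll p$, and hence $z\ll\gamma(t)$ for some $t<1$. That part of $\sigma$ then lies in the compact causal diamond of $X$ between $\gamma(0)$ and $\gamma(t)$, which contradicts $z\notin X$.
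\end{rem}

\section{Relation to earlier inextendibility results}\label{sec-rel}

For spacetimes, Corollary~\ref{cor-st} removes both strong causality and regularity of the extension from \cite[Cor.~5.5]{GKS}, and it removes regularity from the corresponding result of \cite{BHS}. Those papers also show that suitable extensions of a complete spacetime must have unbounded curvature. We now see that the extensions in question do not exist, whatever their curvature. For general Lorentzian length spaces, Theorem~\ref{thm-main} replaces their hypothesis on the extension by a local hypothesis on the given space. Theorem~\ref{thm-ex} shows that one cannot do without both. We do not claim that (S) is necessary for inextendibility.

Corollary~\ref{cor-st} contains the inextendibility theorems of \cite{GLS} and \cite{GL}. Since the geodesic in Theorem~\ref{thm-main} leaves every compact subset of $X$, that theorem also contains \cite[Thm.~1.2]{MS} for Lorentzian metrics. For Lipschitz spacetimes, Corollary~\ref{cor-bounded} lowers the requirement at the boundary from continuity to uniform bounds.

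The theorem of \cite{MS} is stated, in the arXiv version, for all continuous proper Lorentz--Finsler spaces, and in this generality it needs an additional hypothesis. Indeed, $X_1$ is complete, yet setting $\nu=1$ for $r\le0$ extends $F$ continuously to the whole plane. The proof in \cite{MS} uses that a supporting hyperplane of $\{F\ge1\}$ meets the causal cone in a bounded set. This holds for Lorentzian metrics but fails for $F=\dot t_1-|\dot r|$. The proof of Proposition~\ref{prop-st} suggests the appropriate hypothesis: every covector that dominates $F$ on a causal cone should be positive on it.

The last conclusion of Theorem~\ref{thm-div} implies \emph{future divergence}, a property used as a hypothesis in \cite{Sbi}. It is closely related to the completeness conditions of Beem \cite{Bee}, which were studied for Lorentzian length spaces in \cite{Tak}. For smooth globally hyperbolic spacetimes, the link between finite compactness and completeness of timelike rays is the subject of the recent preprint \cite{HR}, and we claim no novelty for Theorem~\ref{thm-div} in that case. Our applications rely on its validity without any global causality condition. Its proof uses local continuity of the time separation, so Section~\ref{sec-div}, unlike Section~\ref{sec-main}, does not cover continuous metrics with causal bubbles \cite{CG}.

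\end{document}
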